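# Sasakian and paraSasaki–Einstein structures from the equation ∇_ξh = μhφ, and critical contact metrics in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti-Montano, Carriazo and Martín-Molina proved that a non-Sasakian contact metric $(\kappa,\mu)$-space with Boeckx invariant $I\ne\pm1$ carries a canonical $\eta$-Einstein Sasakian or paraSasakian structure. We extend this theorem to contact metric manifolds governed by one ordinary differential equation along the Reeb orbits. On closed manifolds we prove a sharp trichotomy and classify the hyperbolic case, with no integrability hypothesis. As a consequence, we determine in every dimension which closed contact manifolds admit a critical metric for the Chern–Hamilton energy.

## 1. Introduction

Manifolds are smooth and connected. Let $(M^{2n+1},\varphi,\xi,\eta,g)$ be a contact metric manifold [2], and put
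$$D=\ker\eta,\qquad \omega=g(\cdot,\varphi\,\cdot)=\tfrac12d\eta,\qquad h=\tfrac12\mathcal L_\xi\varphi .$$
Endomorphisms and traces are taken on $D$, and endomorphisms are extended by zero on $\xi$ when needed. The manifold is a *$(\kappa,\mu)$-space* [3] if, for constants $\kappa,\mu$,
$$R(X,Y)\xi=\kappa(\eta(Y)X-\eta(X)Y)+\mu(\eta(Y)hX-\eta(X)hY).$$
It is a *Jacobi $(\kappa,\mu)$-space* [6] if this holds for $Y=\xi$. When $\kappa<1$, the Boeckx invariant is $I=(1-\mu/2)/\sqrt{1-\kappa}$.

### Known results

* The main result of [5] (Theorems 3.1 and 3.4) gives a non-Sasakian $(\kappa,\mu)$-space a canonical $\eta$-Einstein structure with the same contact form. It is Sasakian if $|I|>1$ and paraSasakian if $|I|<1$.
* Loiudice and Lotta [11] identified the simply connected complete models and their leaf spaces. Alape, Bhattacharya and Kulkarni [1] proved uniqueness results on closed regular $(\kappa,\mu)$-spaces.
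* Rukimbira [13] showed that a Jacobi $(\kappa,\mu)$-space with $|I|>1$ carries a K-contact structure.
* Tanno [15] showed that the critical points of the Chern–Hamilton energy $\int_M|\mathcal L_\xi g|^2$, among metrics associated with $\eta$ on a closed manifold, are the solutions of $\nabla_\xi h=2h\varphi$. Mitsumatsu, Peralta-Salas and Slobodeanu [12] and Hozoori [8] classified them in dimension three. I know of no classification in higher dimensions.

### New results

We assume
$$\nabla_\xi h=\mu h\varphi, \tag{$\star$}$$
where $\mu$ is a constant or, more generally, a smooth symmetric endomorphism of $D$ that commutes with $\varphi$ and $h$ and satisfies $\nabla_\xi\mu=0$. Put
$$c=1-\mu/2,\qquad \Delta=c^2-h^2 .$$
Every Jacobi $(\kappa,\mu)$-space satisfies $(\star)$ and $h^2=1-\kappa$ [13]. For $\kappa<1$ it therefore has $\Delta=(1-\kappa)(I^2-1)$. In general $h^2$ may have several eigenvalues, and they may vary over $M$.

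Suppose $\Delta$ is definite, with sign $\tau=\pm1$. Let $\epsilon=c|c|^{-1}$ if $\tau=1$, and $\epsilon=1$ if $\tau=-1$. Define
$$\psi=\epsilon|\Delta|^{-1/2}\varphi(c+h),\qquad g_\psi=-\tau\,\omega(\cdot,\psi\,\cdot)+\eta\otimes\eta .$$
On a $(\kappa,\mu)$-space these are the tensors of [5].

Let $D^{1,0}$ be the $i$-eigenbundle of $\varphi$. We call $M$ *CR-integrable* if $D^{1,0}$ is involutive. We then call it *Webster–Einstein* with constant $k\in\mathbb R$ if the Tanaka–Webster curvature satisfies $\operatorname{tr}(\hat R(X,Y)|_{D^{1,0}})=ik\,\omega(X,Y)$ on $TM$.

**Theorem A.** *Let $M$ satisfy $(\star)$ with $\Delta$ definite.*

*(a) The structure $(\psi,\xi,\eta,g_\psi)$ is K-contact if $\Delta>0$ and K-paracontact if $\Delta<0$.*

*(b) If $M$ is CR-integrable and $\epsilon=\pm1$ (which is automatic for scalar $\mu$), the structure is Sasakian, respectively paraSasakian.*

*(c) If moreover $M$ is Webster–Einstein and $h,\mu$ have constant eigenvalues, then*
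$$\operatorname{Ric}(g_\psi)=(\rho-2\tau)g_\psi+\big((2n+2)\tau-\rho\big)\eta\otimes\eta, \tag{1}$$
*where $\rho=k+\operatorname{tr}(\epsilon\sqrt\Delta-c)$ if $\Delta>0$, and $\rho=-\operatorname{tr}\sqrt{-\Delta}$ if $\Delta<0$.*

All $(\kappa,\mu)$-spaces with $I\neq\pm1$ satisfy these hypotheses (§3), and so do other manifolds (§6). On closed manifolds much more is true.

**Theorem B.** *Let $M$ be closed and satisfy $(\star)$.*

*(a) If $\Delta$ is everywhere invertible, then $\Delta>0$ everywhere or $\Delta<0$ everywhere. If $\mu=2$, then $h\equiv0$ or $\Delta<0$ everywhere.*

*(b) If $\Delta<0$, the following hold with no further hypothesis.*

1. *The structure $\psi$ is paraSasakian and satisfies (1) with constant $\rho=-\operatorname{tr}\sqrt{-\Delta}$. It is $\mathcal D$-homothetic to a paraSasaki–Einstein structure.*
2. *There are a rank-one symmetric space $\mathbf H^{n+1}$ of noncompact type and a covering $\widetilde M\to T_1\mathbf H$ that pulls the Liouville form back to $\eta$. If $n\ge2$, then $(M,\eta)=\Gamma\backslash T_1\mathbf H$ for a cocompact lattice $\Gamma\subset\operatorname{Isom}(\mathbf H)$ acting freely on $T_1\mathbf H$, and $g$ lifts to an $\operatorname{Isom}^0(\mathbf H)$-invariant metric.*
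3. *The only paraSasakian structures with contact form $\eta$ are $\pm\psi$.*
4. *If $M$ is a Jacobi $(\kappa,\mu)$-space, then it is a $(\kappa,\mu)$-space.*

*(c) If $\mu\ne2$ is a constant and $\Delta$ is singular at some point, then $\eta$ admits no K-contact structure and no K-paracontact structure.*

For constant $\mu$, Theorem B covers every case. Part (c) shows that on closed $(\kappa,\mu)$-spaces the condition $I\ne\pm1$ of [5] is necessary as well as sufficient. There is no analogue of (b) for $\Delta>0$: every K-contact manifold satisfies $(\star)$ with $\mu=0$, $\Delta=1$ and $\psi=\varphi$.

**Theorem C.** *A closed contact manifold $(M,\eta)$ of dimension at least five admits a critical metric for the Chern–Hamilton energy if and only if one of the following holds:*

* *$\eta$ admits a K-contact metric;*
* *$(M,\eta)\cong\Gamma\backslash T_1\mathbf H$ as in Theorem B.*

*In the first case the critical metrics are exactly the K-contact ones. In the second case they form a one-parameter family if $\mathbf H$ is real hyperbolic, and a two-parameter family otherwise.*

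## 2. The linearised Reeb flow

We use the standard identities $\nabla\xi=-\varphi-\varphi h$, $\nabla_\xi\varphi=0$ and $h\varphi=-\varphi h$ from [2]. Let $f_t$ be the local Reeb flow. Set
$$\delta=\nabla_\xi+\tfrac12\mu\varphi,\qquad A=-\varphi(c+h).$$
Extend $\delta$ to all tensors, and let $P_t$ be $\delta$-parallel transport along Reeb orbits.

**Lemma 1.** *Under $(\star)$, the transport $P_t$ preserves $g,\eta,\varphi,h,c$ and $A$. On vector fields and tangent vectors respectively,*
$$\mathcal L_\xi=\delta-A,\qquad df_t=P_te^{tA}. \tag{2}$$
*Moreover $A^2=-\Delta$, and $\omega(X,AY)=g(X,(c+h)Y)$ is symmetric on $D$.*

*Conversely, let $c,h'$ be commuting symmetric endomorphisms of $D$, with $c$ commuting and $h'$ anticommuting with $\varphi$. If $\delta:=\mathcal L_\xi-\varphi(c+h')$ annihilates $\varphi,c,h'$, then $h=h'$ and $(\star)$ holds with $\mu=2-2c$.*

*Proof.* The operator $\mu\varphi$ is skew and commutes with $\varphi$ and $\mu$. So $\delta$ annihilates $g,\eta,\varphi,c$. Also $\delta h=\mu h\varphi+\mu\varphi h=0$. Next,
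$$[\xi,X]=\nabla_\xi X+\varphi X+\varphi hX=\delta X-AX.$$
A flow-invariant field along an orbit thus satisfies $\delta X=AX$, which gives (2). The algebraic identities follow from $h\varphi=-\varphi h$.

For the converse, $2h=\mathcal L_\xi\varphi=[\varphi(c+h'),\varphi]=2h'$. Hence $\nabla_\xi=\delta+(c-1)\varphi$, so $\nabla_\xi c=0$ and $\nabla_\xi h=(2-2c)h\varphi$. ∎

## 3. Proof of Theorem A

Put $S=|\Delta|^{1/2}$. Let $j=i$ if $\tau=1$, and $j=1$ if $\tau=-1$.

### Part (a)

We have $\psi=-\epsilon S^{-1}A$, and $\epsilon,S$ commute with $\varphi,c,h$. Lemma 1 gives $\psi^2=-\tau$ and $\mathcal L_\xi\psi=0$. On $D$,
$$g_\psi=\tau\, g(\cdot,\epsilon S^{-1}(c+h)\,\cdot).$$
This form is symmetric and nondegenerate. It is positive when $\tau=1$, since then $|h|<|c|$ on each joint eigenspace. Finally $g_\psi(\cdot,\psi\,\cdot)=\omega$, and $g_\psi(\psi\,\cdot,\psi\,\cdot)=\tau g_\psi$ on $D$. This proves (a).

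### Part (b)

Let $F^\pm\subset D_{\mathbb C}$ be the $\pm j$-eigenbundles of $\psi$. They are Lagrangian, and $A=\mp\epsilon jS$ on $F^\pm$.

The Hermitian form $-i\omega(\bar X,X)$ is positive on $D^{1,0}$. If $\tau=1$ it is negative on $F^-$, and if $\tau=-1$ it vanishes on both $F^\pm$. Hence
$$D^{1,0}\cap F^-=0,\qquad\text{and also } D^{1,0}\cap F^+=0\ \text{ if }\tau=-1. \tag{3}$$

A Lagrangian subbundle of $D_{\mathbb C}$ is involutive exactly when $\omega([X,Y],Z)=0$ for all its sections. Consider the Lagrangian bundles $L_z=e^{zA}D^{1,0}$, for $z\in\mathbb C$. Near a given point $x$ and for small real $t$, (2) gives $L_t=df_t(D^{1,0})$, which is involutive. So for local sections $X,Y,Z$ of $D^{1,0}$, the entire function
$$z\longmapsto\omega\big([e^{zA}X,e^{zA}Y],e^{zA}Z\big)(x)$$
vanishes on a real interval. It therefore vanishes identically, and every $L_z$ is involutive.

By (3), $D^{1,0}$ is the graph of a bundle map $\Theta:F^+\to F^-$. For $z=-\epsilon s/j$ with $s$ real, $L_z$ is the graph of $e^{-sS}\Theta e^{-sS}$. Since $S>0$, Duhamel's formula shows that this map tends to zero in $C^1_{\rm loc}$ as $s\to+\infty$. Thus $F^+$ is involutive.

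So is $F^-$: use conjugation if $\tau=1$, and exchange the roles of $F^\pm$ and let $s\to-\infty$ if $\tau=-1$. A K-contact or K-paracontact structure with involutive eigenbundles is normal ([2], [5, Theorem 2.2]). This proves (b).

### Two lemmas

**Lemma 2.** *Let $D_{\mathbb C}=L\oplus L'$ be a Lagrangian splitting. Suppose it is preserved by a connection $\nabla'$ on $D$ with $\nabla'_XY-\nabla'_YX=[X,Y]_D$ for sections $X,Y$ of $D$. Let $\theta$ be a nowhere zero section of $\Lambda^nL^*$, extended by zero on $L'$ and $\xi$. Then $d(\eta\wedge\theta)=0$ if and only if $\nabla'_Y\theta=0$ for all $Y\in L'$.*

*Proof.* By type, $\omega\wedge\theta=0$. Writing $\nabla'\theta=\vartheta\otimes\theta$, we get $d(\eta\wedge\theta)=-\eta\wedge\vartheta\wedge\theta$. ∎

Lemma 2 applies to two connections. The first is the Tanaka–Webster connection, which preserves $D^{1,0}$ and $D^{0,1}$. It is given by
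$$\hat\nabla_XY=(\nabla_XY)_D\quad(X\in D),\qquad \hat\nabla_\xi=\nabla_\xi+\varphi=\delta+c\varphi.$$

The second is defined when $\psi$ is Sasakian or paraSasakian. The local leaf space of $\xi$ is then Kähler or para-Kähler. Its Levi-Civita connection pulls back to a connection $\nabla^T$ on $D$ that preserves $F^\pm$ and $\omega$ and satisfies $\nabla^T_\xi=\mathcal L_\xi$.

**Lemma 3.** *Let $\psi$ be Sasakian or paraSasakian. Suppose $\Lambda^n(F^+)^*$ has local nowhere zero sections with $\nabla^T\theta=b\,\eta\otimes\theta$, for a constant $b$. Then (1) holds with $\rho=2jb$.*

*Proof.* The hypothesis gives $\operatorname{tr}(R^T(X,Y)|_{F^+})=-2b\,\omega(X,Y)$. Since $F^\pm$ are parallel and null, $R^T$ and $\operatorname{Ric}^T$ vanish on $F^+\times F^+$ and on $F^-\times F^-$. For $X\in F^+$ and $Y\in F^-$, the first Bianchi identity gives
$$\operatorname{Ric}^T(X,Y)=\operatorname{tr}(R^T(X,Y)|_{F^+})=2jb\,g_\psi(X,Y).$$
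Now use the standard submersion formulas $\operatorname{Ric}=\operatorname{Ric}^T-2\tau g_\psi$ on $D$ and $\operatorname{Ric}(\xi,\cdot)=2n\tau\eta$. ∎

### Part (c)

By the Webster–Einstein condition, $\hat\nabla+\frac{ik}2\eta$ is a flat unitary connection on $\Lambda^n(D^{1,0})^*$. So there is a local unit section with $\hat\nabla\theta=-\frac{ik}2\eta\otimes\theta$. Lemma 2 and the formula for $\hat\nabla_\xi$ give
$$d(\eta\wedge\theta)=0,\qquad \delta\theta=ib_0\theta,\quad\text{where } b_0=\tfrac12(\operatorname{tr}c-k).$$

On $\Lambda^nD_{\mathbb C}^*$ we have $\mathcal L_\xi=\delta+A^*$, where $A^*\theta=\sum\theta(\dots,A\,\cdot,\dots)$. The operator $A^*$ is diagonalisable, has constant eigenvalues $w$, and commutes with $\delta$. The eigencomponents of $\theta$ therefore satisfy $\mathcal L_\xi\theta_w=(ib_0+w)\theta_w$. So each $\theta_w$ is obtained from $\theta$ by applying a constant-coefficient polynomial in $\mathcal L_\xi$. It follows that
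$$d(\eta\wedge\theta_w)=0\quad\text{for every }w.$$

Put $\sigma=\frac12\operatorname{tr}S$. The extreme eigenvalues $w=\mp\epsilon j\sigma$ have eigenspaces $\Lambda^n(F^\pm)^*$. Call the corresponding components $\theta^\pm$. By the conjugate of (3), $\theta^+$ is nowhere zero, and so is $\theta^-$ if $\tau=-1$.

The linear data $(D_x,g,\varphi,h,c)$ at different points are isomorphic, because the eigenvalues are constant. Hence $\theta^\pm$ have constant $g$-norm, and constant $g_\psi$-norm if $\tau=1$.

*Case $\tau=1$.* Write $\nabla^T\theta^+=\vartheta\otimes\theta^+$. The form $\vartheta$ is imaginary, and it vanishes on $F^-$ by Lemma 2. So it vanishes on $D$, and $\vartheta=i(b_0-\epsilon\sigma)\eta$. Lemma 3 gives $\rho=2\epsilon\sigma-2b_0$, as claimed.

*Case $\tau=-1$.* The bundles $F^\pm$ are real. Let $\nu^\pm$ be their local real $g$-unit volume forms, and write $\nabla^T\nu^\pm=\vartheta^\pm\otimes\nu^\pm$. We have $\theta^\pm=u^\pm\nu^\pm$, where $|u^\pm|$ is a nonzero constant. By Lemma 2, $du^\pm/u^\pm+\vartheta^\pm$ vanishes on $F^\mp$. Taking real parts gives $\vartheta^\pm|_{F^\mp}=0$.

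Since $\nu^+\wedge\nu^-$ is a constant multiple of $\omega^n$, we also have $\vartheta^++\vartheta^-=0$. Thus $\vartheta^+|_D=0$, and (2) gives $\vartheta^+=-\sigma\eta$. Lemma 3 gives $\rho=-2\sigma$. ∎

### Recovering the theorem of [5]

A non-Sasakian $(\kappa,\mu)$-space is CR-integrable and satisfies $\hat\nabla_Xh=0$ for $X\in D$ [3]. Take a unit section $\theta$ of $\Lambda^n(D^{1,0})^*$ that is real on the positive eigenbundle of $h$. It is determined up to sign by $(g,\varphi,h)$, so $\hat\nabla_X\theta=0$ for $X\in D$, and $\delta\theta=0$. Hence the space is Webster–Einstein with $k=\operatorname{tr}c$.

With $\alpha=(2-\mu)^2-4(1-\kappa)=4\Delta$, Theorem A gives $\rho=\epsilon n\sqrt\alpha$ if $|I|>1$, and $\rho=-n\sqrt{-\alpha}$ if $|I|<1$.

In the second case the coefficient of $g_\psi$ in (1) is $2-n\sqrt{-\alpha}$. The arXiv text of [5] has $3$ in place of $2$, but summing the sectional curvatures listed there also gives $2$. In particular, the value $\alpha=-1/n^2$ need not be excluded from the paraSasaki–Einstein corollary of [5].

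## 4. Proof of Theorem B(a) and B(c)

Part (a) follows from the next proposition.

**Proposition 4.** *Let $M$ be closed and satisfy $(\star)$. Assume that $\Delta$ is everywhere invertible or that $\mu=2$. If $\Delta$ has a negative eigenvalue somewhere, then $\Delta<0$ everywhere, its eigenvalues are constant, and $\psi$ is paraSasakian.*

*Proof.* Let $Q=\max(-\Delta,0)$, defined by functional calculus and extended to $TM$ by $Q\xi=0$. Under either hypothesis $Q$ is smooth.

At each point put $E_a=\ker(A-a)$ for real $a\neq0$, and $C=D\cap\ker Q$. Since $A^2=-\Delta$,
$$TM=\mathbb R\xi\oplus C\oplus E^+\oplus E^-,\qquad E^\pm=\bigoplus_{\pm a>0}E_a .$$
The eigenspaces of $\Delta$ are symplectic and $A$ is infinitesimally symplectic. So $E^\pm$ are isotropic, and $\omega$ pairs $E_a$ nondegenerately with $E_{-a}$.

By (2) the splitting is flow-invariant, and
$$|df_tX|=e^{at}|X|\quad(X\in E_a),\qquad \sup_{t\in\mathbb R}|df_tX|<\infty\quad(X\in C). \tag{4}$$
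To see the second claim, note that $e^{tA}=\cos wt+w^{-1}A\sin wt$ on an eigenspace where $\Delta=w^2>0$. If $\mu=2$, then $A=0$ on $\ker\Delta=\ker h$.

*Step 1: the eigenvalues of $Q$ are constant.* Let $U$ be a component of the open set where $Q$ has the largest number of distinct eigenvalues. On $U$ the nonzero real eigenvalues $a$ of $A$, and the bundles $E_a$ and $C$, are smooth. The spectrum of $Q$ is flow-invariant. So every orbit in $U$ has compact closure contained in $U$.

Fix an eigenvalue function $a>0$, and let $m=\operatorname{rank}E_a$. The form $da$ is invariant and is bounded along each orbit. By (4) it vanishes on $E^+\oplus E^-$. It also vanishes on $\xi$.

Let $\nu$ be a local unit volume form of $E_a$, extended by zero on the other summands. Define a 1-form $\beta$ by
$$(i_Xd\nu)|_{E_a}=\beta(X)\,\nu|_{E_a}. \tag{5}$$
It does not depend on the sign of $\nu$, so it is defined on all of $U$. Differentiating $f_t^*\nu=\pm e^{mat}\nu$ and using $da|_{E_a}=0$, we obtain
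$$f_t^*\beta=\beta+mt\,da .$$
On a vector of $C$ the left side is bounded in $t$, by (4). Hence $da|_C=0$, and so $da=0$.

The spectrum of $Q$ is therefore constant on $\overline U$. This forces $\overline U=U$, so $U=M$.

*Step 2: $W=\mathbb R\xi\oplus C\oplus E^-$ is involutive.* The $E^+$-component of $[X,Y]$ defines a flow-invariant tensor $W\times W\to E^+$. As $t\to+\infty$, every vector of $W$ stays bounded, while every nonzero vector of $E^+$ is unbounded. Since $M$ is compact, the tensor vanishes.

*Step 3: $C=0$.* We use a form of Godbillon–Vey type, as in Bott's vanishing theorem. Let $\nu$ now be a local unit volume form of $E^+$, with kernel $W$. Define a global form $\beta$ by (5), with $E^+$ in place of $E_a$.

By Step 1, $\sigma=\operatorname{tr}(A|_{E^+})$ is a positive constant, and $f_t^*\nu=\pm e^{\sigma t}\nu$. Therefore
$$f_t^*\beta=\beta,\qquad\beta(\xi)=\sigma,\qquad i_\xi d\beta=0 .$$
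Put $\gamma=\beta-\sigma\eta$ and $\beta_s=\sigma\eta+s\gamma$. Stokes' theorem gives
$$\frac d{ds}\int_M\beta_s\wedge(d\beta_s)^n=(n+1)\int_M\gamma\wedge(d\beta_s)^n=0,$$
because the last integrand is a top-degree form annihilated by $i_\xi$. Hence
$$\int_M\beta\wedge(d\beta)^n=\sigma^{n+1}\int_M\eta\wedge(d\eta)^n\ne0. \tag{6}$$

By Step 2 and the Frobenius theorem, $d\nu=\beta'\wedge\nu$ for some local form $\beta'$. By the definition of $\beta$, we have $\beta'=\beta$ on $W$. So $d\nu=\beta\wedge\nu$. Differentiating gives $d\beta\wedge\nu=0$, that is, $d\beta|_W=0$.

If $C\neq0$, then $W\cap D$ has rank greater than $n$. So $d\beta|_D$ is everywhere degenerate, and $(d\beta)^n=0$. This contradicts (6).

Thus $C=0$, and $\Delta=-Q$ is negative with constant eigenvalues. By Step 2 and isotropy, $E^-$ is involutive. Reversing time shows the same for $E^+$. These are the eigenbundles of the K-paracontact structure $\psi$, which is therefore paraSasakian. ∎

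**Proof of B(c).** Let $V=\ker\Delta_x\neq0$, and let $p$ be the orthogonal projection onto $V$. On $V$ the operator $h$ has both eigenvalues $\pm c$, and $c\ne0$. Put $A_0=Ap$. Then
$$q(X)=\omega(X,A_0X)=g(pX,(c+h)pX)$$
is a nonzero semidefinite quadratic form on $D_x$.

We have $A^2=0$ on $V$, and $A$ is semisimple on $V^\perp$. So $A_0\ne0$ is the nilpotent part of $A_x$. By (2), $df_t$ is unbounded. Hence no Riemannian metric is flow-invariant, and there is no K-contact structure.

Suppose $\psi'$ is a K-paracontact structure for $\eta$. It is flow-invariant, so
$$e^{tA}\psi'_xe^{-tA}=P_t^{-1}\psi'_{f_t(x)}P_t$$
is bounded for $t\in\mathbb R$. Therefore $\psi'_x$ is annihilated by the nilpotent part of $\operatorname{ad}A$, which is $\operatorname{ad}A_0$. Since $\omega(\psi'\cdot,\psi'\cdot)=-\omega$, we get $q\circ\psi'=-q$. This is impossible for a nonzero semidefinite form. ∎

## 5. Proof of Theorem B(b)

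Put $E_0=\mathbb R\xi$. By Proposition 4, $TM=\bigoplus_aE_a$ with constant eigenvalues $a$. Let $p_a$ denote the projections.

### Assertion 1

By Proposition 4, $\psi$ is paraSasakian. Let $\nu$ be a local $g$-unit volume form of $F^+=E^-$, and write $\nabla^T\nu=\vartheta\otimes\nu$. The form $\vartheta$ is globally defined.

We have $f_t^*\nu=\pm e^{-\sigma t}\nu$, where $\sigma=\frac12\operatorname{tr}\sqrt{-\Delta}$ is constant. So $\vartheta$ is flow-invariant and $\vartheta(\xi)=-\sigma$. By (4) and compactness, $\vartheta|_D=0$. Lemma 3 gives (1) with $\rho=-2\sigma$.

A $\mathcal D$-homothety of ratio $r$ multiplies the transverse metric by $r$, and so replaces $\rho$ by $\rho/r$. For $r=\sigma/(n+1)$ the resulting metric is Einstein.

### An invariant connection

The following construction is modelled on the work of Kanai [9] and of Benoist, Foulon and Labourie [4] on Anosov flows with smooth splitting. Formula (2) lets us argue directly, without their classification theorems.

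Define a connection $\nabla^\circ$ preserving each $E_a$ as follows. Set $\nabla^\circ\xi=0$ and $\nabla^\circ_\xi=\delta$. For sections $X$ of $E_a$ and $Y$ of $E_b$, with $a,b\neq0$, set
$$\nabla^\circ_XY=p_b[X,Y]\qquad\text{if }a\ne b,$$
$$\omega(\nabla^\circ_XY,Z)=X\omega(Y,Z)-\omega(Y,p_{-a}[X,Z])\quad\text{for all }Z\in\Gamma(E_{-a}),\qquad\text{if }a=b.$$
This connection is flow-invariant.

**Lemma 5.** *Every smooth tensor field $T$ on $M$ with $\delta T=0$ is $\nabla^\circ$-parallel. Every smooth flow-invariant tensor field on $M$ is annihilated by $A$ and by $\delta$, and hence is parallel.*

*Proof.* Each tensor bundle splits into eigenbundles for the action of $A$ as a derivation. Both $\delta$ and $\nabla^\circ$ preserve this splitting. By (2), the flow acts on the eigenbundle of eigenvalue $w$ as $e^{wt}P_t$.

For the first claim we may assume that $T$ lies in one eigenbundle. Then $(f_t)_*T=e^{wt}T$, so
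$$(f_t)_*(\nabla^\circ_XT)=e^{wt}\,\nabla^\circ_{df_tX}T.$$
For $X\in E_a$, taking norms gives $|\nabla^\circ_XT|\le e^{at}|X|\max_M|\nabla^\circ T|$ for all $t$. So $\nabla^\circ_XT=0$ when $a\neq0$. Also $\nabla^\circ_\xi T=\delta T=0$.

If $T$ is flow-invariant, boundedness forces its components with $w\ne0$ to vanish. Then $P_tT=T$. ∎

### Assertion 2

By Lemma 5, the tensors $g,\eta,\varphi,h,A$ are parallel, and so are the torsion and curvature of $\nabla^\circ$. The connection is metric and $M$ is closed, so it is complete.

We use the following standard theorem [10, Ch. VI, §7]. On a simply connected manifold with a complete connection whose torsion and curvature are parallel, any linear isomorphism of tangent spaces preserving torsion and curvature extends to an affine automorphism. Thus every parallel transport in $\widetilde M$ extends to an affine automorphism, which preserves all parallel tensors.

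Let $G$ be the Lie group of isometries of $\widetilde M$ preserving $\eta$. It acts transitively, with compact isotropy group $G_o$ at a point $o$. Since $h$ is invertible, $(\star)$ determines $\mu$. So $G$ preserves $A$ and commutes with $f_t$ and $P_t$.

Let $z_t\in G$ be the element with $z_t(o)=f_t(o)$ and $(dz_t)_o=P_t$. Comparing 1-jets at $o$ shows that $z_t=\exp(tZ)$ is a one-parameter group commuting with $G_o$.

Let $\pi:\mathfrak g\to T_o\widetilde M$ be the evaluation map. Its kernel is $\mathfrak m=\operatorname{Lie}G_o$. For $Y\in\mathfrak g$,
$$\pi(\operatorname{Ad}(z_t)Y)=d(f_{-t}z_t)_o\,\pi Y=e^{-tA}\pi Y.$$
Also $\operatorname{ad}Z$ annihilates $\mathfrak m\oplus\mathbb RZ=\pi^{-1}(\mathbb R\xi)$. So $\operatorname{ad}Z$ is diagonalisable over $\mathbb R$, with eigenspace decomposition
$$\mathfrak g=(\mathfrak m\oplus\mathbb RZ)\oplus\bigoplus_{a\ne0}\mathfrak g_a,\qquad \pi:\mathfrak g_a\xrightarrow{\ \cong\ }E_{-a}.$$

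*The algebra $\mathfrak g$ is semisimple.* Let $B$ be its Killing form. It is negative definite on $\mathfrak m$, because $G_o$ is compact and acts faithfully on $T_o\widetilde M$. Also $B(Z,Z)=\operatorname{tr}A^2>0$. For $Y\in\mathfrak m$, compactness gives
$$B(Z,Y)=\sum_a a\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak g_a})=0.$$
Eigenspaces of $\operatorname{ad}Z$ are $B$-orthogonal unless their eigenvalues are opposite. Hence
$$B(Z,\cdot)=B(Z,Z)\;\eta\circ\pi. \tag{7}$$
The pull-back of $\eta$ to $G$ is left-invariant. So for $X\in\mathfrak g_a$ and $Y\in\mathfrak g_{-a}$,
$$aB(X,Y)=B(Z,[X,Y])=-B(Z,Z)\,d\eta(\pi X,\pi Y).$$
This pairing is nondegenerate. Thus $B$ is nondegenerate.

*The algebra $\mathfrak g$ is simple of real rank one.* Since $\operatorname{ad}Z$ is real diagonalisable, there is a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with $Z\in\mathfrak p$. On the centraliser $\mathfrak m\oplus\mathbb RZ$ of $Z$, the form $B$ has positive index one. So the centraliser of $Z$ in $\mathfrak p$ is $\mathbb RZ$, and its centraliser in $\mathfrak k$ is $\mathfrak m$. Hence the real rank is one. Any compact ideal lies in $\mathfrak m$, and is therefore zero because $G$ acts effectively.

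*Identification with $T_1\mathbf H$.* Let $\mathbf H$ be the symmetric space of $\mathfrak g$, with metric $B/B(Z,Z)$ on $\mathfrak p$. The group $G$ acts on it isometrically through $\operatorname{Ad}$. Let $v\in T_1\mathbf H$ correspond to $Z$.

The group $G_o$ commutes with $z_t$, so it preserves the unique oriented axis of $z_t$. Being compact, it fixes this axis pointwise, and so it fixes $v$. In rank one, $G$ is transitive on $T_1\mathbf H$, and the isotropy algebra of $v$ is $\mathfrak m$. Hence
$$\widetilde M=G/G_o\longrightarrow T_1\mathbf H$$
is an equivariant covering. The Liouville form at $v$ pulls back to $B(Z,\cdot)/B(Z,Z)$ on $\mathfrak g$. By (7), it pulls back to $\eta$ on $\widetilde M$.

If $n\ge2$, then $T_1\mathbf H\simeq S^n$ is simply connected, so the covering is a diffeomorphism. Take $\Gamma=\pi_1(M)\subset G$. This proves assertion 2.

### Assertion 3

We recall the standard structure of a simple Lie algebra of real rank one. Its positive restricted roots are $\{a\}$ in the real hyperbolic case and $\{a,2a\}$ otherwise. The algebra $\mathfrak m$ acts irreducibly on each real root space, and $[\mathfrak g_{\pm a},\mathfrak g_{\pm a}]=\mathfrak g_{\pm2a}$.

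The proof of assertion 2 applies unchanged to the closed subgroup of $G$ preserving a given parallel tensor, since that subgroup contains all the extended parallel transports. Irreducibility therefore gives the following fact.

$(\dagger)$ *A parallel endomorphism of $E_b$ that is diagonalisable over $\mathbb R$ is a constant scalar.*

Let $\psi'$ be a paraSasakian structure for $\eta$. It is flow-invariant, so by Lemma 5 it is parallel and commutes with $A$. By $(\dagger)$, $\psi'=\pm1$ on each $E_b$ with $b\ne0$.

The signs on $E_b$ and $E_{-b}$ are opposite, because the eigenbundles of $\psi'$ are isotropic. These eigenbundles are also involutive, so their preimages under $\pi$ are subalgebras. The bracket relation above then forces equal signs on $E_a$ and $E_{2a}$. Hence $\psi'=\pm\psi$.

### Assertion 4

Here $D=E_a\oplus E_{-a}$. By Lemma 5, the torsion of $\nabla^\circ$ maps $E_b\times E_{b'}$ into $E_{b+b'}$. So it maps $D\times D$ into $\mathbb R\xi$. Koszul's formula then gives $\nabla^\circ_XY=(\nabla_XY)_D$ for sections $X,Y$ of $D$.

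The tensor $\nabla\xi=-\varphi-\varphi h$ is $\nabla^\circ$-parallel. Hence $g(R(X,Y)\xi,Y')=0$ for all $X,Y,Y'\in D$, so $R(X,Y)\xi=0$ for $X,Y\in D$. Together with the Jacobi condition, this is the $(\kappa,\mu)$-condition. ∎

## 6. Examples and proof of Theorem C

Let $N$ be a locally symmetric space, and give $T_1N$ its Liouville form. Jacobi fields identify $D_v$ with $v^\perp\oplus v^\perp$, and
$$d\eta((x,y),(x',y'))=\langle y,x'\rangle-\langle x,y'\rangle.$$
The operator $K=R(\cdot,v)v$ is parallel along geodesics. So the geodesic flow satisfies (2), with $A(x,y)=(y,-Kx)$ and with $P_t$ the parallel transport of $N$.

For any positive smooth function $s=s(K)$, the formula $\varphi(x,y)=(-s^{-1}y,sx)$ defines a contact metric structure, and $\varphi A(x,y)=(s^{-1}Kx,sy)$. By the converse part of Lemma 1, it satisfies $(\star)$ with
$$c=\tfrac12(s+s^{-1}K),\qquad h^2=\tfrac14(s-s^{-1}K)^2,\qquad\Delta=K.$$

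**Example 1.** Let $N$ have negative curvature, let $c_0\in\mathbb R$, and take $s=c_0+\sqrt{c_0^2-K}$. Then $c=c_0$. The structure is invariant under all isometries, so every quotient $\Gamma\backslash T_1\mathbf H$ occurs in Theorem B(b), for every constant $\mu$. Unless $\mathbf H$ is real hyperbolic, $h^2=c_0^2-K$ is not scalar, so these are not even Jacobi $(\kappa,\mu)$-spaces.

**Example 2.** Use the same formula with $c_0$ large, and let $N$ be the product of a closed hyperbolic surface and $S^2$. Then $\mu$ is constant and $\Delta$ has eigenvalues of both signs. So the hypotheses of Theorem B(a) cannot be dropped.

**Example 3.** Let $N$ be a simply connected compact rank-one symmetric space, and take $s=\sqrt K\coth(r\sqrt K)$ with $r>0$. Up to conjugation, this is the homogeneous CR structure on the boundary of the Grauert tube of radius $r$ (see [14]). The invariant holomorphic volume form of the complexification of $N$ restricts to an invariant closed form $\eta\wedge\theta$. By Lemma 2 and homogeneity, $\hat\nabla\theta$ is an imaginary constant times $\eta\otimes\theta$.

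So all the hypotheses of Theorem A hold, with $\Delta>0$ and $\epsilon=1$. Unless $N$ is a sphere, $h^2$ is not scalar, and the theorem of [5] does not apply. Invariant Sasakian structures on these particular bundles are known by other methods [7].

**Proof of Theorem C.** By Tanno's equation, the critical metrics are those satisfying $(\star)$ with $\mu=2$. By Theorem B, such a metric is K-contact, or else $(M,\eta)\cong\Gamma\backslash T_1\mathbf H$. Conversely, K-contact metrics are critical, and Example 1 with $c_0=0$ gives a critical metric on every $\Gamma\backslash T_1\mathbf H$.

The two cases exclude each other, since $df_t$ is bounded in the first and unbounded in the second. So in the first case every critical metric is K-contact.

In the second case, let $g$ and $g'$ be critical. The bundle $E_a$ consists of the vectors $X$ for which $e^{-at}|df_tX|$ is bounded on $\mathbb R$, so it does not depend on the metric. Thus $g$ and $g'$ have the same $A$, $\delta$ and $\nabla^\circ$, and both are parallel.

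Since $c=0$, the operator $A$ is symmetric for both metrics. So the $E_a$ are mutually orthogonal for both. By $(\dagger)$, $g'=r_ag$ on $E_a$ for constants $r_a>0$. Compatibility with $\omega$ is equivalent to $r_{-a}=1/r_a$.

Conversely, any such choice of constants gives an associated metric whose structure tensor is $\delta$-parallel and anticommutes with $A$. This metric is critical by Lemma 1. So there is exactly one free parameter for each positive restricted root. ∎
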